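# A Complete Set of $2m+1$ Trace Invariants for Multipartite Mixed States

Claude

*Autonomous unpublished manuscript*

PACS numbers: 03.67.-a, 02.20.Hj, 03.65.-w

**Abstract.** We ask how many single traces $\mathrm{Tr}(\rho^{\otimes k}P)$, with $P$ permuting the copies of each subsystem, are needed to decide local unitary equivalence. Let $m$ be the number of nonlocal parameters of a state, so that at least $m$ continuous real invariants are necessary. For any number of parties and any dimensions, we show that $2m+1$ traces, evaluated on the equal mixture of the state with white noise, form a complete set for all mixed states. The noise is not needed for states of full rank, for bipartite mixed states, or for tripartite pure states. We also give an explicit family from which $6m$ randomly chosen traces form a complete set with high probability.

## 1 Introduction

Entanglement is the resource behind many tasks of quantum information, and it does not change when each party applies a unitary to its own system. To classify it, one has to decide when two states differ by such a local unitary (LU) transformation. A set of invariants is *complete* if two states are LU equivalent exactly when all its members agree on them.

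The Schmidt coefficients are complete for bipartite pure states, and Makhlin found 18 polynomials for two-qubit mixed states [1]. Criteria are also known for pure multi-qubit states [2], nondegenerate bipartite states [3] and generic multi-qubit states [4]. Wang, Fei and Wu [5] proposed a short list of traces of powers for tripartite states whose eigenvectors have commuting reduced matrices. Traces of words in a state and its marginals are complete for certain commuting families [6], but not in general [6, 7].

In this paper we show that a short list of traces exists for all states. Let $\mathcal H=\mathcal H_1\otimes\cdots\otimes\mathcal H_n$, with $n\ge2$, $\dim\mathcal H_i=d_i\ge2$ and $D=d_1\cdots d_n$. For permutations $\pi=(\pi_1,\dots,\pi_n)$ of $\{1,\dots,k\}$ and operators $X_v$ on $\mathcal H$, put
$$
Z_\pi(X_1,\dots,X_k)=\sum_a\prod_{v=1}^k\langle a_1(v)\cdots a_n(v)|X_v|a_1(\pi_1v)\cdots a_n(\pi_nv)\rangle ,\tag{1}
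$$
where each $a_i$ runs over the maps $\{1,\dots,k\}\to\{1,\dots,d_i\}$. This is the trace of $X_1\otimes\cdots\otimes X_k$ against an operator that permutes the copies of each $\mathcal H_i$. We call $Z_\pi(\rho)=Z_\pi(\rho,\dots,\rho)$ a *trace invariant* of degree $k$. It is *connected* if the $\pi_i$ generate a transitive group. Every trace invariant is a product of connected ones.

We use the following known facts [8, 9, 10]. The trace invariants span the algebra $\mathcal A$ of LU-invariant polynomials on $\mathrm{End}(\mathcal H)$. This algebra is finitely generated, and it is a complete set. Hence there is a least $\beta$ such that the trace invariants of degree at most $\beta$ are complete. Upper bounds on $\beta$ are given in [10, 11, 12]; our proofs do not depend on them.

For a state, $Z_{\pi^{-1}}(\rho)$ is the complex conjugate of $Z_\pi(\rho)$. We keep one real number from each trace:
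$$
R_\pi=\mathrm{Re}\,Z_\pi+\mathrm{Im}\,Z_\pi=\tfrac{1-\mathrm i}{2}Z_\pi+\tfrac{1+\mathrm i}{2}Z_{\pi^{-1}}\in\mathcal A .
$$
If $Z_\pi$ separates two states, then so does $R_\pi$ or $R_{\pi^{-1}}$.

For a set $S$ of states, let $s(S)$ be the largest number of elements of $\mathcal A$ that are algebraically independent on $S$. This is the Krull dimension of the restricted algebra $\mathcal A|_S$. A generic state is fixed only by scalar local unitaries, so for the set of all states this number is
$$
m=D^2-1-\sum_i(d_i^2-1),
$$
the dimension of the orbit space. By invariance of domain, a complete set of continuous real invariants has at least $m$ members.

Two kinds of complete sets valid for all states were known.

- One can take all trace invariants up to a degree bound [10, 12]. Even after linearly dependent members are discarded, this only bounds their number by $\binom{\beta+D^2}{D^2}$. With the known estimates for $\beta$, that is exponential in $D^2$.
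- One can take $2m+1$ generic linear combinations of the members of such a list [13, 14]; see [15] for a general version with real parameters. These are no longer single traces.

The difference matters in general. For example, let $U(1)$ act on $\mathbb C^k$ by scalars. The orbit space has dimension $2k-1$, but a complete set of invariant monomials needs a separate member for each pair of coordinates. See [16] for more on such actions.

We prove that $2m+1$ single traces suffice for LU equivalence. Section 2 treats tripartite pure states and bipartite mixed states. Section 3 treats mixed states of any number of parties, where singular states are first mixed with white noise. We know of no earlier polynomial bound on the number of traces in a complete set.

The following example shows that the spectral lists of [5] are not sufficient even on the classes defined there. In $\mathbb C^2\otimes\mathbb C^4\otimes\mathbb C^4$ let
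$$
|\Psi_U\rangle=\sqrt{1/3}\,|0\rangle|\Phi\rangle+\sqrt{2/3}\,|1\rangle(U\otimes1)|\Phi\rangle,\qquad |\Phi\rangle=\tfrac12\sum_j|jj\rangle ,
$$
with $U$ a traceless unitary. The reduced state on the last two parties has nonzero eigenvalues $1/3$ and $2/3$, with maximally entangled eigenvectors. So $|\Psi_U\rangle$ and its projector lie in the classes $\Gamma_1$ and $\Gamma$ of [5], and the invariants listed there do not depend on $U$. An equivalence between $|\Psi_U\rangle$ and $|\Psi_{U'}\rangle$ must match these eigenvectors up to phases, which makes $U'$ similar to a multiple of $U$. This fails for $U=\mathrm{diag}(1,1,-1,-1)$ and $U'=\mathrm{diag}(1,\mathrm i,-1,-\mathrm i)$.

Both of our theorems use two lemmas. An *exponential sum* is a finite sum $\sum c_\lambda\lambda_1^{u_1}\cdots\lambda_k^{u_k}$ in real variables $u_1,\dots,u_k$, with all bases $\lambda_j$ positive. The first lemma is the Schwartz–Zippel argument [17] for such sums.

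**[Lemma 1]** *Let $f\neq0$ be an exponential sum in $k$ variables, with at most $q$ distinct bases for each variable. Then $f$ vanishes on at most a fraction $kq/L$ of $\{1,\dots,L\}^k$. In particular, an exponential sum that vanishes at all positive integer points is zero.*

**[Proof]:** By passing to the real or imaginary part, we may assume that the coefficients are real. For $k=1$, divide by one of the exponentials and differentiate. Rolle's theorem and induction on $q$ show that there are fewer than $q$ real zeros.

For $k>1$, write $f=\sum_\lambda f_\lambda(u_1,\dots,u_{k-1})\lambda^{u_k}$ and choose $f_\lambda\ne0$. By induction, $f_\lambda$ vanishes on a fraction at most $(k-1)q/L$ of its grid. Above each remaining point, $f$ has fewer than $q$ zeros. $\square$

The second lemma is the standard dimension argument behind [13, 14, 15], stated for a family that need not be a linear space.

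**[Lemma 2]** *Let $S$ be a set of states and let $\mathcal F\subset\mathcal A$. Suppose that for every finite collection of inequivalent pairs from $S$, one member of $\mathcal F$ separates all the pairs. Then at most $2s(S)+1$ members of $\mathcal F$ form a complete set on $S$.*

**[Proof]:** Let $\overline S$ be the Zariski closure of $S$ in $\mathrm{End}(\mathcal H)$. Call an irreducible subvariety $Y\subset\overline S\times\overline S$ *active* if it contains an inequivalent pair from $S$. The restrictions of $\mathcal A\otimes\mathcal A$ to $Y$ form a finitely generated domain. Let $\delta(Y)$ be its Krull dimension. This domain is a quotient of $\mathcal A|_S\otimes\mathcal A|_S$, so $0\le\delta(Y)\le2s(S)$.

For $f\in\mathcal A$ put $\Delta f(x,y)=f(x)-f(y)$. If $\Delta f$ is not identically zero on $Y$, we *cut* $Y$, that is, we replace it by the active components $Y'$ of $Y\cap\{\Delta f=0\}$. The domain belonging to $Y'$ is a proper quotient of the one belonging to $Y$. Hence $\delta(Y')<\delta(Y)$.

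Start with the list of active components of $\overline S\times\overline S$. Pick one inequivalent pair in each, choose $f\in\mathcal F$ separating all these pairs, and cut every member of the list. Then repeat. An inequivalent pair that has not yet been separated always lies in a member of the current list. After $2s(S)+1$ steps the list is empty. $\square$

## 2 Tripartite Pure States

Two purifications of one state differ by a unitary on the purifying system. Two pure states in $\mathbb C^K\otimes\mathbb C^M\otimes\mathbb C^N$ are therefore LU equivalent exactly when their reduced states on $\mathbb C^M\otimes\mathbb C^N$ are. So we take $n=2$ in this section and allow any rank.

**[Theorem 1]** *For every set $S$ of states on $\mathcal H_1\otimes\mathcal H_2$, there is a complete set on $S$ consisting of at most $2s(S)+1$ connected invariants $R_\pi$. In particular:*

*(a) $2(d_1^2-1)(d_2^2-1)+1$ of them suffice for all bipartite mixed states;*

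*(b) $4KMN-3$ of them, applied to $\mathrm{Tr}_1|\Psi\rangle\langle\Psi|$, suffice for all pure states in $\mathbb C^K\otimes\mathbb C^M\otimes\mathbb C^N$.*

By Lemma 2, the task is to merge several traces, each separating one pair, into one trace that separates all the pairs. Multiplying them does not work directly, because a trace needed for one pair may vanish on another. Instead we place each trace in an analytic family in which it can be switched off. The families come from interpolation in exponents, a device familiar from graph homomorphism functions [18].

A *diagram* is an expression obtained from one or more copies of $\rho$ by contracting some row indices with column indices of the same party. Let $\mathcal M$ be the set of connected diagrams with exactly one free row index and one free column index, both of party 1. For $X\in\mathcal M$, let $X(G)$ be the operator on $\mathcal H_1$ obtained by putting $G$ in place of every copy of $\rho$. The set $\mathcal M$ is closed under the operator product. The functions $\mathrm{Tr}\,X(\rho)$ are exactly the connected trace invariants, since opening one edge of a cycle of $\pi_1$ does not disconnect a diagram.

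Real powers of a positive semidefinite matrix $P$ are taken on its support. Thus $P^0$ is the support projector, and the entries of $P^u$ are exponential sums in $u$.

Identify vectors of $\mathcal H$ with $d_1\times d_2$ matrices, and write
$$
\rho=\sum_c|A_c\rangle\langle A_c|,\qquad h=\mathrm{Tr}_2\rho=\sum_cA_cA_c^\dagger,\qquad e=h^0 .
$$
Then $X(\rho)=eX(\rho)e$ for every $X\in\mathcal M$. For integers $j\ge0$ define
$$
T_j=\sum_{c_0,\dots,c_{2j}}|A_{c_0}A_{c_1}^\dagger A_{c_2}\cdots A_{c_{2j}}\rangle\langle A_{c_0}A_{c_1}^\dagger A_{c_2}\cdots A_{c_{2j}}| .
$$
Let $W=\sum_cA_c\otimes\overline{A_c}$ be the realigned matrix, so that $W_{aa',bb'}=\langle ab|\rho|a'b'\rangle$. Then
$$
\langle ab|T_j|a'b'\rangle=\big[(WW^\dagger)^jW\big]_{aa',bb'} .\tag{2}
$$
The entries of $W^\dagger$ are entries of $\rho$ with row and column indices exchanged. So (2) shows that $T_j$ is a connected diagram with $2j+1$ copies of $\rho$. Formula (2) also defines $T_j$ for real $j$, with entries that are exponential sums, and $T_0=\rho$.

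For integers $j\ge0$, the range $\mathcal T_j$ of $T_j$ is the span of the products $A_{c_0}A_{c_1}^\dagger\cdots A_{c_{2j}}$. Put $\mathcal T=\mathcal T_D$, and let $Q$ be the orthogonal projector onto $\mathcal T$. The next lemma rests on a variant of the structure theory of ternary rings of matrices [19].

**[Lemma 3]** *We have $h^D\mathcal T_0\subset\mathcal T$. For every $X\in\mathcal M$, the operator $X(Q)$ is positive semidefinite with support projector $e$.*

**[Proof]:** Products of spaces of matrices denote linear spans. We have
$$
\mathcal T_{j+1}=\mathcal T_0\mathcal T_0^\dagger\mathcal T_j=\mathcal T_j\mathcal T_0^\dagger\mathcal T_0 .
$$
Since $h\in\mathcal T_0\mathcal T_0^\dagger$, it follows that $h\mathcal T_j\subset\mathcal T_{j+1}$. This gives the first claim.

All these matrices have their columns in $E=\mathrm{ran}\,h$, so multiplication by $h$ is injective on them. The dimensions of the $\mathcal T_j$ are therefore nondecreasing, and they lie between $1$ and $D$. Hence $\mathcal T_{j+1}=h\mathcal T_j$ for some $j<D$. Multiplying on the right by $\mathcal T_0^\dagger\mathcal T_0$ gives the same equality for all larger $j$. With $g=h^{2D+1}$ we obtain
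$$
g\in\mathcal T\mathcal T^\dagger,\qquad \mathcal T\mathcal T^\dagger\mathcal T=\mathcal T_{3D+1}=g\mathcal T .\tag{3}
$$

Consider the unital algebra $\mathcal B=\{x\in\mathrm{End}(E):x\mathcal T\subset\mathcal T\}$. The operator $g$ is invertible on $E$, and (3) gives
$$
\mathcal Bg\subset\mathcal T\mathcal T^\dagger\subset g\mathcal B .
$$
The outer spaces have equal dimension, so all three coincide. Taking adjoints gives $\mathcal B^\dagger g=\mathcal T\mathcal T^\dagger=\mathcal Bg$. Thus $\mathcal B$ is a $*$-algebra, and there is an orthogonal decomposition
$$
E=\bigoplus_k\mathbb C^{p_k}\otimes\mathbb C^{q_k},\qquad \mathcal B=\bigoplus_k\mathbb C^{p_k\times p_k}\otimes1 .
$$
Since $\mathcal T$ is a left $\mathcal B$-module, $\mathcal T=\bigoplus_k\mathbb C^{p_k}\otimes\mathcal U_k$ for some spaces $\mathcal U_k$ of $q_k\times d_2$ matrices. Hence
$$
\mathcal T\mathcal T^\dagger=\bigoplus_{k,l}\mathbb C^{p_k\times p_l}\otimes\mathcal U_k\mathcal U_l^\dagger .
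$$
This space has dimension $\dim\mathcal B=\sum_kp_k^2$, and it contains the positive definite operator $g$. Therefore $\mathcal U_k\mathcal U_l^\dagger=0$ for $k\ne l$, and $\mathcal U_k\mathcal U_k^\dagger$ is spanned by one positive definite matrix $g_k$. Normalize $g_k$ to trace one, and choose the basis of $\mathbb C^{q_k}$ so that $g_k=\mathrm{diag}(g_{kx})$.

Let $\{U_{kb}\}_b$ be a Hilbert–Schmidt orthonormal basis of $\mathcal U_k$. Taking traces shows that $U_{kb}U_{kb'}^\dagger=\delta_{bb'}g_k$. So the rows of all the matrices $g_k^{-1/2}U_{kb}$ are orthonormal vectors $|k,b,x\rangle\in\mathcal H_2$. Write $|k,\alpha,x\rangle$, with $\alpha\le p_k$ and $x\le q_k$, for the basis of $E$. Extend both families to orthonormal bases of $\mathcal H_1$ and $\mathcal H_2$. Then $\mathcal T$ has the orthonormal basis
$$
\sum_x\sqrt{g_{kx}}\;|k,\alpha,x\rangle\otimes|k,b,x\rangle ,\tag{4}
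$$
indexed by $k,\alpha,b$. In particular, all entries of $Q$ are nonnegative in the product basis.

Multiply $|k,\alpha,x\rangle$ by $\exp \mathrm i(\theta_{k\alpha}+\phi_{kx})$ and $|k,b,x\rangle$ by $\exp(-\mathrm i\phi_{kx})$, and fix the other basis vectors. This local unitary multiplies each vector (4) by a phase, so it commutes with $Q$. Hence $X(Q)=eX(Q)e$ commutes with its first factor. For generic angles that factor has distinct eigenvalues on $E$, so $X(Q)$ is diagonal.

The diagonal entry of $X(Q)$ at $|k,\alpha,x\rangle$ is a sum of nonnegative terms. In one of them, every index of party 1 is $(k,\alpha,x)$ and every index of party 2 is $(k,1,x)$. That term is a power of $g_{kx}$, so it is positive. $\square$

**[Proof of Theorem 1]:** For $u\in\mathbb R^4$ put
$$
G(u)=T_{u_1}\,(h^{u_2}\otimes1)\,(T_D)^{u_3}\,(h^{u_4}\otimes1).
$$
Its entries are exponential sums in $u$. When the $u_i$ are positive integers, $G(u)$ is a connected diagram, and the diagram does not depend on the state.

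By Lemma 3, $Q(h^D\otimes1)\rho=(h^D\otimes1)\rho$. The adjoint of this identity gives the first of the two values
$$
G(0,D,0,-D)=\rho,\qquad G(D,0,-1,0)=Q .\tag{5}
$$
The second follows from $(e\otimes1)T_D=T_D$.

We now check the hypothesis of Lemma 2. Take inequivalent pairs $(\rho_l,\rho_l')$, $l=1,\dots,r$. We evaluate every expression on all $2r$ states at once. Thus $X(\rho)$, $X(Q)$ and $e$ now denote points of the real vector space $V=\mathrm{End}(\mathcal H_1)^{2r}$, with componentwise products and powers.

Let $\mathcal Z\subset V$ be the common zero set of all real polynomials that vanish on $\{X(\rho):X\in\mathcal M\}$. It has two properties.

1. *$\mathcal Z$ is closed under products.* This holds because $\mathcal M$ is closed under products and multiplication is polynomial in each factor.
2. *If $F:\mathbb R^k\to V$ has exponential sums as coordinates and maps the positive integer points into $\mathcal Z$, then $F(\mathbb R^k)\subset\mathcal Z$.* To see this, apply Lemma 1 to $p\circ F$ for each polynomial $p$ defining $\mathcal Z$.

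Fix $X\in\mathcal M$. For positive integer $u$, substituting $G(u)$ into $X$ gives another member of $\mathcal M$. By property 2, $X(G(u))\in\mathcal Z$ for all real $u$. In particular $C=X(Q)\in\mathcal Z$, by (5).

By property 1, all positive integer powers of $C$ lie in $\mathcal Z$. The components of $C$ are positive semidefinite by Lemma 3, so property 2 gives $C^y\in\mathcal Z$ for all real $y$. Therefore
$$
F_X(u,y)=X(G(u))\,C^y
$$
is a real analytic map from $\mathbb R^5$ to $\mathcal Z$. By (5) and Lemma 3,
$$
F_X(0,D,0,-D;\,0)=X(\rho),\qquad F_X(D,0,-1,0;\,-1)=e .\tag{6}
$$

For $z\in V$, let $f_l(z)$ be the real part plus the imaginary part of $\mathrm{Tr}\,z_{\rho_l}-\mathrm{Tr}\,z_{\rho_l'}$. This is a real linear function on $V$. Some connected $R_\pi$ separates the $l$-th pair, so there is $X_l\in\mathcal M$ with $f_l(X_l(\rho))\neq0$.

Form the product $F=F_{X_1}\cdots F_{X_r}$ with independent variables. It is a real analytic map from $\mathbb R^{5r}$ to $\mathcal Z$. By (6) it takes each value $X_l(\rho)$, since all the other factors can be set equal to $e$. So no $f_l\circ F$ is identically zero, and by analyticity neither is their product.

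The polynomial $f_1\cdots f_r$ is therefore not identically zero on $\mathcal Z$. By the definition of $\mathcal Z$, it is nonzero at $X(\rho)$ for some $X\in\mathcal M$. The corresponding connected $R_\pi$ separates all $r$ pairs, and Lemma 2 applies.

For (a), note that $m=(d_1^2-1)(d_2^2-1)$. For (b), the reduced states form a polynomial image of the projective space of pure states. That space has real dimension $2KMN-2$, so $s(S)\le2KMN-2$. $\square$

For example, 49 traces suffice for all qubit–qutrit states and 129 for all two-qutrit states. In both cases the whole infinite family of traces of words in the state and its marginals is incomplete [6, 7]. For two qubits the theorem gives 19, one more than Makhlin's list.

**[Remark]** The assumption $n=2$ was used only for the positivity of $X(Q)$. For any $n$, fix a division of the parties into two groups and form $h$, $T_j$ and $Q$ across it. If $Q=1$, then $h$ is invertible and $X(Q)$ is a positive multiple of the identity on $\mathcal H_1$. The proof then applies with the identity in place of $e$. So the bound $2s(S)+1$ holds for every set $S$ of $n$-partite states, of any rank, that satisfy $Q=1$.

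## 3 Multipartite Mixed States

Now let $n$ be arbitrary. For a state $\rho$ put
$$
\tilde\rho=\tfrac12\big(\rho+1/D\big),
$$
where $1/D$ is the maximally mixed state. Then $\tilde\rho$ has full rank, and $\rho,\rho'$ are LU equivalent exactly when $\tilde\rho,\tilde\rho'$ are.

All our invariants come from one fixed tuple of permutations. Let $\Omega=\{1,\dots,\beta\}^{2n}$ and $t=|\Omega|=\beta^{2n}$. Any upper bound for $\beta$ may be used here in place of $\beta$. Write the points of $\Omega$ as $(c_1,p_1,\dots,c_n,p_n)$. Define the permutation $\tau_i$ of $\Omega$ as follows. Its cycles are the level sets of $c_i$, and each cycle is traversed in order of increasing $p_i$, with ties broken lexicographically.

For a vector $\gamma=(\gamma_v)_{v\in\Omega}$ of positive integers, set
$$
I_\gamma(\rho)=(\mathrm{Re}+\mathrm{Im})\,Z_\tau\big(\rho^{\gamma_v}:v\in\Omega\big).\tag{7}
$$
Writing each power as a chain of copies of $\rho$ shows that $I_\gamma$ is a single invariant $R_\pi$, of degree $\sum_v\gamma_v$.

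**[Theorem 2]** *(a) There are exponent vectors $\gamma^1,\dots,\gamma^{2m+1}$ such that any two states $\rho,\rho'$ on $\mathcal H$ are LU equivalent if and only if*
$$
I_{\gamma^j}(\tilde\rho)=I_{\gamma^j}(\tilde\rho')\quad\text{for all }j .\tag{8}
$$

*(b) Let $L=64D^2t^3$, and choose $\gamma^1,\dots,\gamma^{6m}$ independently and uniformly from $\{1,\dots,L\}^\Omega$. With probability at least $1-4^{-m}$, condition (8) characterizes LU equivalence for all pairs of states simultaneously. These invariants have degree at most $64D^2\beta^{8n}$.*

*In both parts, for states of full rank one may use $\rho,\rho'$ in place of $\tilde\rho,\tilde\rho'$.*

Every complete set of trace invariants contains a member of degree at least $\beta$. So for a fixed number of parties, the degree in (b) is polynomial in $D$ and the least possible degree.

**[Lemma 4]** *Let $\rho,\rho'$ be inequivalent states of full rank, and let $\gamma$ be uniform in $\{1,\dots,L\}^\Omega$, for any $L\geq1$. Then $I_\gamma(\rho)=I_\gamma(\rho')$ with probability at most $2Dt/L$.*

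**[Proof]:** Formula (7) makes sense for real $\gamma$. By the spectral theorem, $f(\gamma)=I_\gamma(\rho)-I_\gamma(\rho')$ is an exponential sum. Its bases are the eigenvalues of $\rho$ and $\rho'$, so there are at most $2D$ of them. By Lemma 1 it is enough to show that $f\ne0$.

Choose $\pi$ of degree $k\le\beta$ with $R_\pi(\rho)\ne R_\pi(\rho')$. For each $i$, number the cycles of $\pi_i$ and choose a starting point in each. Let $c_i(v)$ be the number of the cycle containing $v$, and let $p_i(v)$ be the position of $v$ in that cycle. The map
$$
v\mapsto\big(c_1(v),p_1(v),\dots,c_n(v),p_n(v)\big)
$$
identifies $\{1,\dots,k\}$ with a subset $J\subset\Omega$. If we start at $v\in J$ and iterate $\tau_i$, the next point of $J$ that we meet is $\pi_iv$.

Set $\gamma_v=1$ on $J$ and $\gamma_v=0$ elsewhere. The states have full rank, so their zeroth powers are the identity. In (1), an identity at $v$ forces $a_i(v)=a_i(\tau_iv)$ for every $i$. Summing over the indices fixed in this way leaves the contraction $\pi$ on $J$, together with a factor $d_i$ for each cycle of $\tau_i$ that misses $J$. Hence
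$$
f(\gamma)=\kappa\,\big(R_\pi(\rho)-R_\pi(\rho')\big)\ne0,
$$
where $\kappa$ is a positive integer. $\square$

**[Proof of Theorem 2]:** It suffices to obtain complete sets on the set $S$ of states of full rank. This set is Zariski dense in the affine space $\{\mathrm{Tr}=1\}$, and $s(S)=m$.

(a) Given $r$ inequivalent pairs from $S$, apply Lemma 4 with $L>2Dtr$. By the union bound, some $I_\gamma$ separates all $r$ pairs. Now apply Lemma 2.

(b) We run the procedure in the proof of Lemma 2 with the random invariants and keep track of degrees, in the spirit of Heintz and Schnorr [20]. Initially the list contains one affine space, of degree 1. At step $j$, a member $Y$ is kept if $\Delta I_{\gamma^j}$ vanishes identically on it, and it is cut otherwise.

Each member contains an inequivalent pair from $S$. By Lemma 4, given the earlier steps, it is kept with probability at most $\varepsilon=2Dt/L$.

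If $Y$ is cut, we use Bézout's inequality [21]: the degrees of the components of $Y\cap\{f=0\}$ add up to at most $\deg f\cdot\deg Y$. In our case $\deg f\le tL$.

Let $w_j(k)$ be the expected total degree, after $j$ steps, of the members that were produced by exactly $k$ cuts. The two estimates give
$$
w_j(k)\le\varepsilon\,w_{j-1}(k)+tL\,w_{j-1}(k-1),
$$
and therefore
$$
w_j(k)\le\binom jk(tL)^k\varepsilon^{\,j-k}.
$$
Every cut lowers $\delta$, which starts at no more than $2m$. So $w_j(k)=0$ for $k>2m$.

If the $6m$ invariants are not complete on $S$, then the final list is nonempty and has total degree at least 1. Since $\varepsilon\le1\le tL$, the probability of this is at most
$$
\sum_{k\le2m}w_{6m}(k)\le2^{6m}(tL)^{2m}\varepsilon^{4m}=\Big(\frac{32D^2t^3}{L}\Big)^{2m}=4^{-m}.
$$
Finally, each invariant has degree at most $tL=64D^2\beta^{8n}$. $\square$

For $\mathbb C^K\otimes\mathbb C^M\otimes\mathbb C^N$, the setting of [5], Theorem 2 gives a complete set of
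$$
2\big(K^2M^2N^2-K^2-M^2-N^2\big)+5
$$
traces. No assumption on rank, degeneracy or commutation is needed. For three qubits the number is 109.

We have shown that LU equivalence of arbitrary mixed states is decided by $2m+1$ real numbers, each read from one trace, where at least $m$ are necessary. The lists of length $2m+1$ come from an existence argument, and we give no bound on their degrees. The random list of length $6m$ has a degree bound, but it inherits the size of $\beta$, so it does not give an efficient test. We do not know whether a list of polynomial length exists for all singular mixed states of three or more parties when no noise is added.

## References

[1] Y. Makhlin, Quantum Inf. Process. **1** (2002) 243.

[2] B. Kraus, Phys. Rev. Lett. **104** (2010) 020504.

[3] C. Zhou, T. Zhang, S.-M. Fei, N. Jing and X. Li-Jost, arXiv:1207.2688.

[4] N. Jing, S.-M. Fei, M. Li, X. Li-Jost and T. Zhang, arXiv:1507.02832.

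[5] X.-H. Wang, S.-M. Fei and K. Wu, *A complete set of local invariants for a family of multipartite mixed states*, arXiv preprint, January 2008.

[6] Y. Shen, L. Chen and S.-M. Fei, arXiv:2609.22902.

[7] L. Zhang and B. Xie, arXiv:2609.11090.

[8] M. Grassl, M. Rötteler and T. Beth, Phys. Rev. A **58** (1998) 1833.

[9] E. M. Rains, IEEE Trans. Inform. Theory **46** (2000) 54.

[10] J. Turner and J. Morton, SIGMA **13** (2017) 028.

[11] H. Derksen, Proc. Amer. Math. Soc. **129** (2001) 955.

[12] Y. Qiao, X. Sun and N. Yu, arXiv:1401.2627.

[13] E. Dufresne, Adv. Math. **221** (2009) 1979.

[14] G. Kemper, *Invariant theory: a third lease of life*, arXiv:2403.12709, Theorem 6.1.

[15] N. Dym and S. J. Gortler, arXiv:2205.02956.

[16] E. Dufresne and J. Jeffries, arXiv:1602.07585; M. Domokos, arXiv:2202.07002.

[17] J. T. Schwartz, J. ACM **27** (1980) 701.

[18] L. Lovász and B. Szegedy, J. Graph Theory **60** (2009) 11.

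[19] M. R. Hestenes, Arch. Rational Mech. Anal. **11** (1962) 138.

[20] J. Heintz and C.-P. Schnorr, Proc. 12th ACM Symposium on Theory of Computing (1980) 262.

[21] J. Heintz, Theoret. Comput. Sci. **24** (1983) 239.
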